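\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hdim}{\dim_{\rm H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Shrinking Target Problem for Matrix Transformations\\ of Tori: the dimension formula by counting binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an expanding real diagonal matrix acting on the torus $\T^d$. Li, Liao, Velani and Zorin found the Hausdorff dimension of the set of points whose orbits hit a sequence of shrinking balls or rectangles infinitely often. We give a short elementary proof of their theorem, with no mass transference principle, large intersection theory or $\beta$-expansions. For the lower bound we prescribe some binary digits of a point, toss a coin for the others, and count the tosses. The same proof covers negative eigenvalues, for which the formula was conjectured by those authors.
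\end{abstract}

\section{Introduction}

Let $T$ be a map of a metric space $X$ to itself and let $\{E_n\}_{n\in\N}$ be subsets of $X$. The shrinking target problem of Hill \& Velani \cite{HV95} asks for the measure and the Hausdorff dimension of
\[
W(T,\{E_n\}):=\{x\in X: T^n(x)\in E_n \text{ for infinitely many } n\in\N\}.
\]
Li, Liao, Velani \& Zorin \cite{LLVZ} study both questions for matrix transformations of tori. Our subject is their main dimension theorem, namely \cite[Theorem 6]{LLVZ} together with its rectangular form \cite[Theorem 12]{LLVZ}. We also recover their other dimension results, Theorems 7, 8 and 9. We do not reprove their measure theorems for matrix transformations. As \S\ref{final} shows, these need a stronger hypothesis on the targets than the one stated.

\subsection{Dimension results for matrix transformations}

Identify $\T^d$ with $[0,1)^d$ and write $\|\cdot\|$ for the distance to the nearest integer. For $|\beta|>1$ put $T_\beta(x):=\beta x \bmod 1$. The matrix $T=\operatorname{diag}(\beta_1,\dots,\beta_d)$ acts on $\T^d$ as $T_{\beta_1}\times\dots\times T_{\beta_d}$. For $\beta>1$ let $K(\beta):=[0,1]$. For $\beta<-1$ let $K(\beta)\subseteq[0,1]$ be the support of the absolutely continuous invariant probability measure of $T_\beta$. Set
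\[
K:=\prod_{k=1}^dK(\beta_k),\qquad b_k:=\log|\beta_k|,\qquad b:=\min_k b_k .
\]
Thus the hypothesis $\va\in K$ below is vacuous when the eigenvalues are positive. All logarithms are to base $2$; the dimension formulae do not depend on the base. Radii of targets are taken in $(0,1]$, since replacing a larger radius by $1$ does not change the target.

Given $\psi:\N\to(0,1]$ and $\va\in\T^d$, let $W(T,\psi,\va)$ be the shrinking target set for the balls $B(\va,\psi(n)):=\{\vx:\max_k\|x_k-a_k\|\le\psi(n)\}$, and let
\[
\lambda:=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n}.
\]

\begin{theorem}\label{balls}
Let $T=\operatorname{diag}(\beta_1,\dots,\beta_d)$ be real with $1<|\beta_1|\le\dots\le|\beta_d|$, and let $\va\in K$. Then
\begin{equation}\label{ballformula}
\hdim W(T,\psi,\va)=\min_{1\le i\le d}\frac{i\,b_i+\sum_{k>i}\min\{b_k,\,b_i+\lambda\}}{b_i+\lambda},
\end{equation}
where the right hand side is read as $0$ if $\lambda=\infty$.
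\end{theorem}

For positive eigenvalues this is \cite[Theorem 6]{LLVZ}, and for $d=1$ it contains \cite[Theorem 7]{LLVZ}. It follows from a statement about rectangles. Given $\Psi=(\psi_1,\dots,\psi_d)$ with $\psi_k:\N\to(0,1]$, let $W(T,\Psi,\va)$ be the shrinking target set for the rectangles $\{\vx:\|x_k-a_k\|\le\psi_k(n)\ (1\le k\le d)\}$, and put
\[
\vt_n=(t_{n,1},\dots,t_{n,d}),\qquad t_{n,k}:=\frac{-\log\psi_k(n)}{n}.
\]
For $\vt\in[0,\infty)^d$ let $\Theta(\vt):=\min_{1\le i\le d}\theta_i(\vt)$, where
\[
\theta_i(\vt):=\sum_{k\in\cK_1(i)}1+\sum_{k\in\cK_2(i)}\Big(1-\frac{t_k}{b_i+t_i}\Big)+\sum_{k\in\cK_3(i)}\frac{b_k}{b_i+t_i}.
\]
Here $\cK_1(i):=\{k:b_k>b_i+t_i\}$, $\cK_2(i):=\{k:b_k+t_k\le b_i+t_i\}$, and $\cK_3(i)$ consists of the remaining indices.

\begin{theorem}\label{rect}
Let $T=\operatorname{diag}(\beta_1,\dots,\beta_d)$ be real with all $|\beta_k|>1$, and let $\va\in K$. Then
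\begin{equation}\label{rectformula}
\hdim W(T,\Psi,\va)=\limsup_{n\to\infty}\Theta(\vt_n).
\end{equation}
If the sequence $\{\vt_n\}$ is bounded, this equals the supremum of $\Theta$ over its set $\mathcal U(\Psi)$ of accumulation points.
\end{theorem}

For positive eigenvalues the last assertion is \cite[Theorem 12]{LLVZ}. (Accumulation points are there allowed infinite coordinates, so the hypothesis that $\mathcal U(\Psi)$ is bounded says that $\{\vt_n\}$ is bounded.) For eigenvalues of either sign it is the statement conjectured as Claim 1 in \cite[\S5.2]{LLVZ}, where the lower bound is sketched.

The two remaining dimension results are \cite[Theorems 8 and 9]{LLVZ}. Let $W^\times(T,\psi,\va)$ be the shrinking target set for the hyperboloids $\{\vx:\prod_k\|x_k-a_k\|\le\psi(n)\}$.

\begin{theorem}\label{integer}
Let $T$ be an integer matrix. Suppose that $PT=DP$, where $P$ is a non-singular integer matrix and $D=\operatorname{diag}(\beta_1,\dots,\beta_d)$ is an integer matrix with $1<\beta_1\le\dots\le\beta_d$. Then \eqref{ballformula} holds for every $\va\in\T^d$.
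\end{theorem}

\begin{theorem}\label{mult}
Let $T$ be as in Theorem~\ref{balls}, and let $\va\in\T^d$ with $a_d\in K(\beta_d)$. Then
\[
\hdim W^\times(T,\psi,\va)=d-1+\frac{b_d}{b_d+\lambda}.
\]
\end{theorem}

\subsection{Connection to other works}

Theorem~\ref{balls} goes back to Hill \& Velani \cite{HV99} for integer matrices and to Shen \& Wang \cite{SW} for $d=1$, $\beta>1$. See \cite{HHL} for a recent survey. The proof in \cite{LLVZ} rests on the theorem of Bugeaud \& Wang \cite{BW} on the distribution of full cylinders, and on the mass transference principle for rectangles of Wang \& Wu \cite{WW}. Negative $\beta$ is handled there by a separate argument with Markov subsystems. Unbounded $\{\vt_n\}$ is treated in \cite{LLVWZ} by extending the transference principle.

The simplest earlier approach known to us is that of He. In \cite{He2} he derives transference principles from a large intersection criterion for Hausdorff content. In \cite{He1} he applies this criterion to parallelepiped targets and positive eigenvalues, and the form \eqref{rectformula} of the answer is due to him. Besides the criterion, that proof needs a count of the full cylinders inside a given interval and an estimate of the mass of a ball in four ranges of the radius. It also yields the large intersection property, which we do not consider.

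The proof below needs none of these steps. Its point is to work in base $2$, whatever the $\beta_k$ may be. To hit the target at time $n$ it suffices to prescribe the binary digits of $x_k$ from about position $nb_k$ to about position $n(b_k+t_{n,k})$, as a function of the earlier digits. All other digits are free. The numbers $\theta_i$ turn out to be densities of free digits, and the mass of a dyadic cube is given by a single formula at every scale.

The ingredients are classical. Sets defined by digit restrictions are treated in \cite[Chapter 1]{BP}, and symbolic measures with prescribed blocks are used for shrinking targets on carpets in \cite{BR,AJW}. Lemmas~\ref{cover} and~\ref{hit} use the standard principle that expansion beats cutting, familiar from Lasota \& Yorke \cite{LaY} and Li \& Yorke \cite{LiY}. Intervals with long images are used for a related shrinking target problem in \cite{PR}. Lemma~\ref{profile} is akin to \cite[Proposition 3.1]{WW}, and our upper bound uses the same scales as \cite{LLVZ,He1}.

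For positive eigenvalues we quote only the mass distribution principle. For negative ones we also quote, as does \cite{LLVZ}, a qualitative mixing theorem of Liao \& Steiner \cite{LS}.

\section{Establishing Theorems~\ref{balls} and~\ref{rect}}

We write $|A|$ for the Lebesgue measure of $A\subseteq\mathbb R$, and $\ll$ for an inequality up to a constant factor. A single point counts as a (degenerate) interval.

\subsection{Preliminaries}

\subsubsection{The function $\Theta$}

For $\vt\in[0,\infty)^d$ and $x\ge0$, let
\begin{equation}\label{F}
F_\vt(x):=\sum_{k=1}^d\big|(0,x]\setminus(b_k,b_k+t_k]\big|
=\sum_{k=1}^d\min\big\{x,\ \max\{b_k,\,x-t_k\}\big\}.
\end{equation}
The first expression will count free digits, and the second will count cubes in a cover.

\begin{lemma}\label{profile}
Put $v_i:=b_i+t_i$. Then $\theta_i(\vt)=F_\vt(v_i)/v_i$, and $F_\vt(x)\ge\Theta(\vt)\,x$ for all $x\ge0$.
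\end{lemma}

\begin{proof}
The $k$-th term of \eqref{F} equals $x$ on $[0,b_k]$, $b_k$ on $[b_k,v_k]$, and $x-t_k$ on $[v_k,\infty)$. Taking $x=v_i$ gives the first assertion. So $F_\vt(x)-\Theta(\vt)x$ is non-negative at the points $0,v_1,\dots,v_d$. Between neighbouring points of this set it is concave, because the slope of the $k$-th term can increase only at $v_k$. Beyond the largest it has slope $d-\Theta(\vt)\ge0$.
\end{proof}

The first assertion shows that $\Theta$ is continuous. The two together give $\Theta(\vt)=\min_{x>0}F_\vt(x)/x$, so $\Theta$ is non-increasing in each $t_k$.

\subsubsection{Preimages of an interval}

Fix $\beta$ with $|\beta|>1$ and write $S:=T_\beta$. Each iterate $S^q$ is affine, with slope $\beta^q$, between finitely many break points. If $\delta=\delta(q)\in(0,1)$ is less than the distance between any two of them, then:
\begin{itemize}
\item[(C)] \emph{Every interval in $[0,1)$ of length at most $\delta$ splits into at most three intervals on each of which $S^q$ is affine.}
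\end{itemize}
(One of the three may be the break point itself.)

\begin{lemma}\label{cover}
Let $a\in\T$, $n\in\N$ and $r,\rho\in(0,1]$. Then $S^{-n}B(a,r)$ can be covered by
\[
\ll\min\big\{1/\rho,\ \max\{|\beta|^n,\ r/\rho\}\big\}
\]
intervals of length $\rho$. The implied constant depends only on $\beta$.
\end{lemma}

\begin{proof}
Fix $q$ with $|\beta|^q>3$. Partition $[0,1)$ into the least possible number $L_n$ of intervals on which $S^n$ is affine. The lengths of their images under $S^n$ sum to $|\beta|^n$, so these images can be cut into at most $L_n+|\beta|^n/\delta$ intervals of length at most $\delta$. By (C),
\[
L_{n+q}\le3\big(L_n+|\beta|^n/\delta\big),
\]
and therefore $L_n\ll|\beta|^n$. The arc $B(a,r)$ consists of at most two intervals of $[0,1)$. Hence its preimage consists of at most $2L_n$ intervals of length at most $2r|\beta|^{-n}$. These are covered by at most $2L_n(1+2r|\beta|^{-n}/\rho)\ll|\beta|^n+r/\rho$ intervals of length $\rho$. Covering all of $[0,1)$ gives the other bound.
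\end{proof}

We also need to know that the centre of the target can be reached.
\begin{itemize}
\item[(E)] \emph{If $P\subseteq[0,1)$ is a non-degenerate interval, then for every large $l$ the set $S^lP$ contains all but finitely many points of $K(\beta)$.}
\end{itemize}
For $\beta>1$ this is immediate. Take $P$ open. Its images are open intervals, growing by the factor $\beta$, until one of them contains a discontinuity of $S$. The next image contains some $[0,y)$ with $y>0$. Since $S[0,y)\supseteq[0,\min\{1,\beta y\})$, all sufficiently late images equal $[0,1)$.

For $\beta<-1$ we use \cite[Theorems 2.1 and 2.2]{LS}, which concern the version of $S$ acting on $(0,1]$. They state that the support of the invariant measure is a finite union of non-degenerate intervals, that it is forward invariant, that Lebesgue almost every orbit enters it, and that each open interval inside it is mapped onto it by some iterate. So some image of $P$ contains an open interval inside the support, and all sufficiently late images contain the support. Each iterate of that version agrees with the corresponding iterate of $S$ off a finite set, and (E) follows.

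\begin{lemma}\label{hit}
Let $a\in K(\beta)$ and $0<\varepsilon<\log|\beta|$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $r\in(0,1]$, every interval $I\subseteq[0,1)$ with $|I|\ge2^{\varepsilon n}|\beta|^{-n}$ has a subinterval of length $c\,r|\beta|^{-n}$ contained in $S^{-n}B(a,r)$.
\end{lemma}

\begin{proof}
Fix $q$ with $2^{\varepsilon q}>3$, so that also $|\beta|^q>3$. For each $j\ge0$ there is an interval $J_j\subseteq I$ on which $S^{jq}$ is affine and
\begin{equation}\label{growth}
|S^{jq}J_j|=\min\big\{\delta,\ (|\beta|^q/3)^j\,|I|\big\}.
\end{equation}
This is clear for $j=0$. To obtain $J_{j+1}$, split $S^{jq}J_j$ by (C), pull the longest piece back to $J_j$, and shorten the result if necessary.

Next, divide $[0,1)$ into finitely many intervals $P$ of equal length less than $\delta/2$. By (E) there is $p$ such that $a$ is an accumulation point of $S^lP$ for all these $P$ and all $l\ge p$. As $S^l$ has finitely many break points, there is a non-degenerate interval $P_l\subseteq P$ on which $S^l$ is affine and such that $a$ lies in the closure of $S^lP_l$. Let $c$ be the least of the finitely many lengths $|S^lP_l|$ with $p\le l<p+q$. Each of these intervals $S^lP_l$ has a subinterval of length $\min\{c,r\}\ge cr$ inside $B(a,r)$.

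Now write $n=jq+l$ with $p\le l<p+q$. For large $n$,
\[
(|\beta|^q/3)^j|I|\ \ge\ |\beta|^{-p-q}\,(2^{\varepsilon q}/3)^{n/q}\ \ge\ \delta .
\]
By \eqref{growth}, $S^{jq}J_j$ then contains one of the intervals $P$. So $S^n$ maps a subinterval of $I$ affinely onto $S^lP_l$, with slope $\beta^n$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{balls} modulo Theorem~\ref{rect}}

Take $\psi_1=\dots=\psi_d=\psi$. By Lemma~\ref{profile},
\[
\theta_i(t,\dots,t)=\frac{i\,b_i+\sum_{k>i}\min\{b_k,\,b_i+t\}}{b_i+t}.
\]
The function $t\mapsto\Theta(t,\dots,t)$ is continuous and non-increasing, and it tends to $0$ as $t\to\infty$. Hence the upper limit in \eqref{rectformula} is its value at $\lambda$. \qed

\subsection{Proof of Theorem~\ref{rect}}

The last assertion of the theorem follows from \eqref{rectformula} and the continuity of $\Theta$. Write $s^*:=\limsup_n\Theta(\vt_n)$ and
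\[
R_n(\vt):=\{\vx\in\T^d:\|x_k-a_k\|\le2^{-nt_k}\ (1\le k\le d)\},
\]
so that the $n$-th target is $R_n(\vt_n)$. We prove the two inequalities in \eqref{rectformula} in turn.

\begin{proposition}\label{upper}
For every $\va\in\T^d$ we have $\hdim W(T,\Psi,\va)\le s^*$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cover} in each coordinate, with $r=2^{-nt_k}$ and $\rho=2^{-nx}$. By \eqref{F}, for all $\vt$ and $x\ge0$,
\begin{equation}\label{cubes}
T^{-n}R_n(\vt)\ \text{ is covered by }\ \ll2^{nF_\vt(x)}\ \text{ cubes of side }2^{-nx}.
\end{equation}
Let $s>s'>s^*$. For large $n$, Lemma~\ref{profile} provides $x_n\ge b$ with $F_{\vt_n}(x_n)\le s'x_n$. The corresponding cubes, taken over all $n\ge N$, cover $W(T,\Psi,\va)$. The sum of the $s$-th powers of their sides is
\[
\ll\sum_{n\ge N}2^{-(s-s')nx_n}\le\sum_{n\ge N}2^{-(s-s')nb},
\]
which tends to $0$ as $N\to\infty$.
\end{proof}

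\begin{proposition}\label{lower}
For every $\va\in K$ we have $\hdim W(T,\Psi,\va)\ge s^*$.
\end{proposition}

\begin{proof}
We may assume that $s^*>0$. Fix $0<s<s^*$, and take $0<\varepsilon<b/4$ so small that $\sigma:=s-10d\varepsilon/b>0$. Put
\[
u_k(n):=\lfloor n(b_k-\varepsilon)\rfloor,\qquad w_k(n):=\lceil n(b_k+t_{n,k}+\varepsilon)\rceil .
\]
Let $n$ be large. By Lemma~\ref{hit}, every dyadic interval of length $2^{-u_k(n)}$ has a subinterval of length $c\,2^{-n(b_k+t_{n,k})}\ge3\cdot2^{-w_k(n)}$ inside $T_{\beta_k}^{-n}B(a_k,\psi_k(n))$. This subinterval contains a closed dyadic interval of length $2^{-w_k(n)}$. In terms of digits:
\begin{itemize}
\item[(D)] \emph{Every string of $u_k(n)$ binary digits has a continuation to $w_k(n)$ digits such that any number with a binary expansion beginning in this way lies in $T_{\beta_k}^{-n}B(a_k,\psi_k(n))$.}
\end{itemize}
Fix one such continuation for each $k$, $n$ and string. Choose $n_1<n_2<\cdots$, with $n_1\ge1/\varepsilon$ large enough for (D), such that
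\[
\Theta(\vt_{n_j})>s\qquad\text{and}\qquad w_k(n_j)\le\varepsilon n_{j+1}\qquad\text{for all } j,k .
\]
Since $u_k(n_j)\ge n_jb/2>\varepsilon n_j$, the \emph{blocks} $(u_k(n_j),w_k(n_j)]$, $j\ge1$, are disjoint for each $k$.

Now generate the binary digits of each coordinate $x_k$ from left to right. In a block, use the continuation fixed in (D). At every other position, which we call \emph{free}, toss an independent fair coin. The resulting point $\vx$ hits the target at every time $n_j$, so its distribution $\mu$ is a probability measure on $W(T,\Psi,\va)$. Let $f(m)$ be the number of free positions up to $m$, summed over the $d$ coordinates. Any given choice of the first $m$ digits of all the coordinates has probability either $0$ or $2^{-f(m)}$.

It remains to count. Given a large $m$, let $n=n_j$ be the last term with $n_jb/2\le m$. In the $k$-th coordinate, the blocks after the $j$-th lie beyond $m$, and those before it lie in $(0,\varepsilon n]$. The $j$-th block overshoots the interval $(nb_k,n(b_k+t_{n,k})]$ by at most $2\varepsilon n$ at each end. So by \eqref{F} and Lemma~\ref{profile},
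\[
f(m)\ \ge\ nF_{\vt_n}(m/n)-5d\varepsilon n\ \ge\ sm-10d\varepsilon m/b\ =\ \sigma m .
\]
A set of diameter at most $2^{-m}$ meets at most $3^d$ closed dyadic cubes of side $2^{-m}$, so its $\mu$-measure is at most $3^d2^{-\sigma m}$. Thus $\mu(U)\ll(\operatorname{diam}U)^\sigma$ for all small sets $U$. By the mass distribution principle \cite[\S4.1]{F}, a set carrying such a measure has Hausdorff dimension at least $\sigma$. Let $\varepsilon\to0$ and then $s\to s^*$.
\end{proof}

This completes the proof of Theorem~\ref{rect}, and with it that of Theorem~\ref{balls}.

\section{Establishing Theorems~\ref{integer} and~\ref{mult}}

\subsection{Proof of Theorem~\ref{integer}}

As in \cite{LLVZ}, we change variables. The integer matrix $Q:=(\det P)P^{-1}$ satisfies $QD=TQ$. Both $P$ and $Q$ are surjective, locally bi-Lipschitz maps of $\T^d$, so they preserve Hausdorff dimension. Choose $\va'$ with $Q\va'=\va$. For a suitable constant $C\ge1$,
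\[
P\big(W(T,\psi,\va)\big)\subseteq W(D,C\psi,P\va)
\quad\text{and}\quad
Q\big(W(D,\psi/C,\va')\big)\subseteq W(T,\psi,\va).
\]
Constant factors do not change $\lambda$, so Theorem~\ref{balls} for $D$ gives both inequalities. \qed

\subsection{Proof of Theorem~\ref{mult} via unions of rectangles}

\begin{proposition}\label{unions}
Let $T$ be as in Theorem~\ref{rect} and $\va\in\T^d$. Let $E_n=\bigcup_{\vt\in A_n}R_n(\vt)$, where each $A_n\subseteq[0,\infty)^d$ is non-empty. Then
\[
\hdim W(T,\{E_n\})\le\limsup_{n\to\infty}\ \sup_{\vt\in A_n}\Theta(\vt),
\]
with equality if $\va\in K$.
\end{proposition}

\begin{proof}
Let $s>s'$ both exceed the right hand side. For large $n$ and $\vt\in A_n$, choose $x\ge b$ with $F_\vt(x)\le s'x$. Put $m:=\lceil nx\rceil$ and $t'_k:=\min\{m,\lfloor nt_k\rfloor\}/n$. Then $R_n(\vt)\subseteq R_n(\vt')$, and \eqref{F} gives
\[
nF_{\vt'}(m/n)\le nF_\vt(x)+2d\le s'm+2d .
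\]
For given $n$ and $m$ at most $(m+1)^d$ vectors $\vt'$ can arise. So for large $N$, \eqref{cubes} yields a cover of $W(T,\{E_n\})$ by cubes for which the sum of the $s$-th powers of the sides is
\[
\ll\sum_{n\ge N}\ \sum_{m\ge nb}(m+1)^d\,2^{-(s-s')m}.
\]
This tends to $0$ as $N\to\infty$. For equality, apply Theorem~\ref{rect} to vectors $\vt_n\in A_n$ with $\Theta(\vt_n)$ within $1/n$ of the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
The $n$-th hyperboloid is the union of the $R_n(\vt)$ with $t_1+\dots+t_d=\tau_n$, where $\tau_n:=-\frac1n\log\psi(n)$. For such $\vt$, Lemma~\ref{profile} with $x=b_d+\tau_n$ gives
\[
\Theta(\vt)\le\frac{dx-\tau_n}{x}=d-1+\frac{b_d}{b_d+\tau_n},
\]
and equality holds for $\vt=(0,\dots,0,\tau_n)$. Proposition~\ref{unions} now gives the upper bound. The lower bound is Theorem~\ref{rect} for $\Psi=(1,\dots,1,\psi)$. These rectangles do not depend on $a_1,\dots,a_{d-1}$, so only $a_d\in K(\beta_d)$ is required.
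\end{proof}

\section{Final comments}

\subsection{Property (P) targets}

It is conjectured in \cite[\S5.1]{LLVZ} that, for targets with Gallagher's property (P), the dimension of $W(T,\{E_n\})$ is the supremum of the dimensions given by sequences of inscribed rectangles. Proposition~\ref{unions} proves this whenever each $E_n$ is a union of non-degenerate rectangles centred at $\va$.

\subsection{The measure problem and property (B)}\label{final}

Theorems 2--5 of \cite{LLVZ} assert that $W(T,\{E_n\})$ has full measure when the measures of the targets have divergent sum. The targets are assumed only to have property (B): the $(d-1)$-dimensional upper Minkowski contents of the boundaries $\partial E_n$ are bounded. The following example shows that this is not enough.

Let $T=\operatorname{diag}(3,3)$, which with Lebesgue measure $m_2$ meets the hypotheses of all four theorems. For $k\ge1$ let $Q_k$ be the square of side $3^{-k}$ centred at $(\frac12,\frac12)$. Cut $\N$ into consecutive runs, using $\lceil9^k/k^2\rceil$ runs of length $k$ for each $k$. If $n$ lies in a run of length $k$ with last element $N$, put
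\[
E_n:=T^{-(N-n)}Q_k .
\]
With $i:=N-n<k$, this set consists of $9^i$ disjoint squares of side $3^{-k-i}$. Its boundary has Minkowski content $4\cdot3^{i-k}<4$, so (B) holds. Moreover $\sum_n m_2(E_n)\ge\sum_k1/k=\infty$. However, $T^{-n}E_n=T^{-N}Q_k$ is the same set throughout a run, and the sum of its measure over all runs is $\sum_k9^{-k}\lceil9^k/k^2\rceil<\infty$. By the Borel--Cantelli lemma, $m_2(W(T,\{E_n\}))=0$.

The proof of \cite[Proposition 1(iv)]{LLVZ} uses that the $\epsilon$-neighbourhood of $\partial E_n$ has measure $O(\epsilon)$ uniformly in both $n$ and $\epsilon$. Property (B) controls only the limit $\epsilon\to0$ for each fixed $n$. Balls, rectangles and hyperboloids do satisfy the uniform bound, so the example does not concern them, and it has no bearing on the dimension theorems.

\end{document}
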